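\documentclass{amsart}

\usepackage{amssymb}
\usepackage{mathtools}
\usepackage{hyperref}

\newcommand{\Aff}{\operatorname{Aff}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\fie}{\Bbbk}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\NA}{\mathcal{B}}
\newcommand{\ot}{\otimes}
\newcommand{\one}{\mathbf{1}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\yd}[1]{\prescript{#1}{#1}{\mathcal{YD}}}

\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{pro}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}

\theoremstyle{definition}
\newtheorem{exa}[thm]{Example}

\title[Nichols algebras of modules of prime dimension]{A short proof of the
classification of finite-dimensional Nichols algebras of simple
Yetter--Drinfeld modules of prime dimension}
\author{Claude}
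\date{Autonomous unpublished manuscript}


\begin{document}

\begin{abstract}
Heckenberger, Meir and Vendramin classified, in characteristic zero, the
absolutely irreducible Yetter--Drinfeld modules of prime dimension $p$ over
groups whose Nichols algebra is finite-dimensional. We give a short proof
that uses no other classification of Nichols algebras. After a single
reduction modulo $p$, the list is obtained by counting the cycles of the map
$t\mapsto 1-\alpha t$.
\end{abstract}

\maketitle

\section{Introduction}
\label{s:introduction}

The lifting method of Andruskiewitsch and Schneider \cite{AS} approaches
finite-dimensional pointed Hopf algebras through the following question: for
which Yetter--Drinfeld modules $V$ over a group is the Nichols algebra
$\NA(V)$ finite-dimensional? When $V$ has at least two simple summands, one
has a Weyl groupoid and a root system to work with \cite{H06,HSbook}, and
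these led to the classifications in \cite{H09,HVa,HVb,WH}. For simple $V$ the
root system has rank one and gives no information. The first examples of prime
dimension were found by direct computation.

\begin{exa}
\label{exa:known}
Let $(p,\alpha)$ be one of the pairs
\begin{equation}
\label{eq:list}
(3,2),\quad (5,2),\quad (5,3),\quad (7,3),\quad (7,5).
\end{equation}
Let $G$ be a group generated by pairwise distinct elements $g_i$,
$i\in\F_p$, and let $V$ be a Yetter--Drinfeld module over $G$ with a basis
$(v_i)_{i\in\F_p}$ such that
\[
\deg v_i=g_i,\qquad g_iv_j=-v_{(1-\alpha)i+\alpha j}.
\]
Thus the $g_i$ form a copy of the affine rack $\Aff(p,\alpha)$. These are the
modules of \cite[Examples 1.1--1.5]{HMV}. Their Nichols algebras have the
dimensions shown in Table~\ref{tab:known}; see \cite[Table 1]{GHV}.
\end{exa}

\begin{table}[ht]
\caption{The Nichols algebras of Example~\ref{exa:known}.}
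\label{tab:known}
\begin{tabular}{|c|c|c|c|}
\hline
$p$ & $\alpha$ & $\dim\NA(V)$ & Origin\\
\hline
$3$ & $2$ & $12$ & \cite{FK,MS}\\
\hline
$5$ & $2,\,3$ & $1280$ & \cite{AG}\\
\hline
$7$ & $3,\,5$ & $326592$ & Gra\~na, see \cite{GHV}\\
\hline
\end{tabular}
\end{table}

Heckenberger, Meir and Vendramin proved that there are no others.

\begin{thm}[{\cite[Theorem 1.6]{HMV}}]
\label{thm:main}
Let $\fie$ be a field of characteristic zero, $G$ a group, and $V$ an
absolutely irreducible Yetter--Drinfeld module over $\fie G$ of prime
dimension whose support generates $G$. Then $\dim\NA(V)<\infty$ if and only if
$V$ is one of the modules of Example~\ref{exa:known}.
\end{thm}

The proof in \cite{HMV} rests on three classification theorems. The support of
$V$ is identified by the classification of indecomposable quandles of prime
order \cite{EGS}. Reduction modulo $p=\dim V$ then leads to the classification
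of Nichols algebras of diagonal type and rank two in positive characteristic
\cite{WH}. Infinitely many cases survive this step. They are excluded by a
second reduction, modulo $2$, and the classification in rank two over
non-abelian groups \cite{HVb}. Andruskiewitsch, Heckenberger and Vendramin
\cite{AHV} later extended the theorem to solvable groups, again using
\cite{WH} and \cite{HVb}, along with further classifications.

The purpose of this note is to prove Theorem~\ref{thm:main} without any of
these results. From the theory of root systems we need one general fact
(Theorem~\ref{thm:roots}): the roots of a finite-dimensional Nichols algebra
of diagonal type have multiplicity one and coprime coordinates. No reflection
is computed. Apart from textbook material, the only other result we quote is
the finiteness of the dimensions in Table~\ref{tab:known}, which is the ``if''
part of the theorem and is quoted in \cite{HMV} as well.

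Section~\ref{s:preliminaries} recalls the general facts we use and puts $V$ in
normal form. Section~\ref{s:orders} carries out the reduction modulo $p$. The
main step is in Section~\ref{s:positive}, and the theorem is deduced in
Section~\ref{s:proof}. Section~\ref{s:example} illustrates the argument in
dimension three.

\subsection*{The strategy of the proof}

Modulo $p$, the Nichols algebra degenerates to one of diagonal type with
generators $x_1,\dots,x_r,y$. We look at the single degree
$(p-1,\dots,p-1,2)$. Its coordinates are even, so it is not a root, and this
forces at least $(p^r-1)/2$ linear relations among certain $p^r$ products. On
the other hand, there is at most one relation for each cycle of the
permutation $t\mapsto(1,\dots,1)-\alpha t$ of $\F_p^r$. This permutation has
at most one cycle of length less than three, so $p^r\le7$. The case $r=1$
gives the list \eqref{eq:list}. The cases for which \cite{HMV} needs the prime
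$2$ are excluded by the same count, with $r=1$ or $r=2$, applied to the squares
of the generators.

Several ideas are borrowed. Reduction modulo $p$, degeneration to diagonal
type, and the use of powers that become primitive after reduction are due to
\cite{HMV}. We perform the degeneration on the bosonization, as in \cite{AHV},
where quadratic relations that appear only modulo a prime are also exploited.
The multiplicities of the roots $(k,2)$ in rank two were determined by
Heckenberger and Zheng \cite{HZ} and, over arbitrary fields, by Zheng \cite{Z};
we prove directly the one estimate of this kind that we need. The inequality
we arrive at is the condition of ``many quadratic relations'' of Gra\~na,
Heckenberger and Vendramin \cite{GHV}, and our cycle count is a special case
of theirs. In \cite{GHV} that condition is a hypothesis. The new point is
Proposition~\ref{pro:key}, which derives it from finite-dimensionality.

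\section{Preliminaries}
\label{s:preliminaries}

\subsection{Nichols algebras}

Let $\F$ be any field and $G$ a group. An object of $\yd{\F G}$ is a $G$-graded
$\F G$-module $M$ with $hM_k=M_{hkh^{-1}}$ for all $h,k\in G$. Its support is
$\{h\in G:M_h\ne0\}$, and its braiding is $c(v\ot w)=hw\ot v$ for $v\in M_h$.
We use the following basic facts; see \cite{AS,HSbook}.
\begin{itemize}
\item The dimension of $\NA(M)$ depends only on the braided vector space $M$
and is unchanged by field extensions.
\item The functor $\NA$ preserves injections and surjections. So if $\NA(M)$
is finite-dimensional, then so is the Nichols algebra of any subquotient
of~$M$.
\item A connected $\N_0$-graded bialgebra in $\yd{\F G}$ is a Hopf algebra. If
it is generated by its degree one part $M$, then it maps onto $\NA(M)$.
\item If $(e_i)$ is a basis of $M$ with $e_i\in M_{h_i}$, then there are linear
endomorphisms $\partial_i$ of $\NA(M)$, called skew derivations, such that
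\begin{equation}
\label{eq:leibniz}
\partial_i(e_j)=\delta_{ij},\qquad
\partial_i(ab)=a\,\partial_i(b)+\partial_i(a)\,(h_i\cdot b).
\end{equation}
\end{itemize}

The next lemma is well known.

\begin{lem}
\label{lem:graded}
Let $R$ be a finite-dimensional Hopf algebra in $\yd{\F G}$, with augmentation
ideal $I$ and space of primitive elements $P$. Then $\NA(P)$ and $\NA(I/I^2)$
are finite-dimensional.
\end{lem}

\begin{proof}
Both the increasing filtration $F_n=(\F1+P)^n$ of the subalgebra generated by
$P$ and the decreasing filtration $F_n=I^n$ of $R$ consist of
Yetter--Drinfeld submodules. They satisfy $F_aF_b\subseteq F_{a+b}$ and
$\Delta(F_n)\subseteq\sum_{a+b=n}F_a\ot F_b$, the latter by induction from
$n=1$. The associated graded bialgebras are finite-dimensional, connected, and
generated by their degree one parts $P$ and $I/I^2$. Hence they map onto
$\NA(P)$ and $\NA(I/I^2)$.
\end{proof}

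\begin{thm}
\label{thm:roots}
Let $D$ be a braided vector space over $\F$ with basis $e_1,\dots,e_\theta$ and
braiding $c(e_i\ot e_j)=q_{ij}e_j\ot e_i$, where $q_{ij}\in\F^\times$. Grade
$\NA(D)$ by $\Z^\theta$, the degree of $e_i$ being the $i$-th standard basis
vector. If $\dim\NA(D)<\infty$, then the Hilbert series of $\NA(D)$ has the form
\[
\prod_{\beta\in\Phi_+}\bigl(1+z^\beta+\dots+z^{(N_\beta-1)\beta}\bigr),
\]
where $\Phi_+$ is a finite subset of $\N_0^\theta$, $2\le N_\beta<\infty$, and
the coordinates of each $\beta\in\Phi_+$ have greatest common divisor $1$.
\end{thm}

This is the Poincar\'e--Birkhoff--Witt theorem for Nichols algebras with finite
Weyl groupoid, which goes back to \cite{K,H06}. For arbitrary fields see
\cite[Section 6]{HS13} or \cite[Chapter 14]{HSbook}. The set $\Phi_+$ consists
of the positive real roots. By definition these are images of standard basis
vectors under automorphisms of $\Z^\theta$, whence the last assertion.

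\subsection{Yetter--Drinfeld modules of prime dimension}

The following lemma is a form of a theorem of Etingof, Guralnick and Soloviev
\cite{EGS}, whose proof depends on the classification of finite simple groups.
In \cite{HSV} it is deduced from Kazarin's theorem on conjugacy classes of
prime power size. For classes of prime size, a character computation in the
tradition of Burnside and Kazarin is enough.

\begin{lem}
\label{lem:group}
Let $G$ be a group generated by a conjugacy class $X$ of prime size $p$, and let
$g\in X$. Then there are $\gamma\in G$ of order $p$ and
$\alpha\in\F_p\setminus\{0,1\}$ such that $X=\langle\gamma\rangle g$ and
$g\gamma g^{-1}=\gamma^\alpha$.
\end{lem}

\begin{proof}
The group $Q=G/Z(G)$ acts faithfully and transitively on $X$, so $p$ divides
$|Q|$ exactly once. Let $u\in Q$ have order $p$. The image $h\in Q$ of $g$ fixes
a point of $X$, so its order is prime to $p$. The class $Y$ of $h$ generates
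$Q$ and its size divides $p$. As $Q\ne\langle h\rangle$, we have $|Y|=p$.
Moreover $Q/[Q,Q]$ is generated by the image of $h$, and so $u\in[Q,Q]$.

By the class multiplication formula \cite[Problem 3.9]{I}, the number of pairs
$(a,b)\in Y\times Y$ with $ab^{-1}=u$ is
\[
\frac{p^2}{|Q|}\sum_{\chi\in\operatorname{Irr}(Q)}
\frac{|\chi(h)|^2\,\overline{\chi(u)}}{\chi(1)}.
\]
Suppose that $\chi(1)>1$. If $p$ divides $\chi(1)$, then $p$ does not divide
$|Q|/\chi(1)$, so $\chi$ vanishes on elements of order divisible by $p$
\cite[Theorem 8.17]{I}, and $\chi(u)=0$. Otherwise $\chi(1)$ is prime to $|Y|$,
and by Burnside's theorem \cite[Theorem 3.8]{I} either $\chi(h)=0$ or $h$ acts
as a scalar. In the second case all of $Y$, hence all of $Q$, would act by
scalars, which is impossible. So only the linear characters contribute, and the
number of pairs is $p^2/|[Q,Q]|$. Since this is an integer,
$[Q,Q]=\langle u\rangle$.

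The preimage $N$ of $\langle u\rangle$ in $G$ is therefore normal. It is
transitive on $X$, and it is abelian because $N/Z(G)$ is cyclic. Hence
$a\mapsto a\cdot ga^{-1}g^{-1}$ is an endomorphism of $N$ with image $Xg^{-1}$.
Thus $Xg^{-1}$ is a subgroup $\langle\gamma\rangle$ of order $p$, normalized by
$g$. Finally $\alpha\ne1$, since $G=\langle\gamma,g\rangle$ is not abelian.
\end{proof}

Given a prime $p$ and $\alpha\in\F_p\setminus\{0,1\}$, put
\[
\Gamma=\langle\gamma,g:\gamma^p=1,\ g\gamma g^{-1}=\gamma^\alpha\rangle,
\qquad g_i=\gamma^ig\gamma^{-i}=\gamma^{(1-\alpha)i}g\quad(i\in\F_p).
\]
For a field $\F$ and $\lambda\in\F^\times$, let $V_\F(\lambda)\in\yd{\F\Gamma}$
have basis $(v_i)_{i\in\F_p}$ and structure
\begin{equation}
\label{eq:V}
\deg v_i=g_i,\qquad \gamma v_i=v_{i+1},\qquad gv_i=\lambda v_{\alpha i}.
\end{equation}
Note that $g_iv_j=\lambda v_{(1-\alpha)i+\alpha j}$.

\begin{cor}
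\label{cor:normal}
Let $V\in\yd{\fie G}$ be absolutely irreducible of prime dimension $p$, with
support generating $G$. Then, for some $\alpha\in\F_p\setminus\{0,1\}$ and
$\lambda\in\fie^\times$, the group $G$ is a quotient of $\Gamma$ in which the
$g_i$ remain distinct, and $V$ has a basis satisfying \eqref{eq:V}.
\end{cor}

\begin{proof}
The support $X$ is a conjugacy class, and $p=|X|\dim V_g$ for $g\in X$. If
$X=\{g\}$, then an eigenvector of $g$ over $\overline{\fie}$ spans a proper
Yetter--Drinfeld submodule. So $|X|=p$ and $V_g=\fie v_0$, with
$gv_0=\lambda v_0$ for some $\lambda$. Take $\gamma$ and $\alpha$ from
Lemma~\ref{lem:group} and put $v_i=\gamma^iv_0$.
\end{proof}

\section{Orders and reduction modulo $p$}
\label{s:orders}

We keep $p$, $\alpha$ and $\Gamma$ as above. For a field $\F$, let
$U_\F\in\yd{\F\Gamma}$ have basis $(w_i)_{i\in\F_p}$ and structure
\[
\deg w_i=g_i^2,\qquad \gamma w_i=w_{i+1},\qquad gw_i=w_{\alpha i}.
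\]

\begin{lem}
\label{lem:reduction}
Let $\fie$ have characteristic zero, and suppose that $\NA(V_\fie(\lambda))$ is
finite-dimensional. Then there are a field $\F$ of characteristic $p$ and
$\bar\lambda\in\F^\times$ with the following properties.
\begin{enumerate}
\item $\NA(V_\F(\bar\lambda))$ is finite-dimensional.
\item If $\bar\lambda=-1$ and $\lambda\ne-1$, then $\NA(V_\F(-1)\oplus U_\F)$ is
finite-dimensional.
\end{enumerate}
\end{lem}

\begin{proof}
Since $v_0$ is nilpotent and
$\partial_0^n(v_0^n)=\prod_{k=1}^n(1+\lambda+\dots+\lambda^{k-1})$, the scalar
$\lambda$ is a root of unity. We may assume that $\fie=\mathbb{Q}(\lambda)$. Let
$\cO$ be the localization of $\Z[\lambda]$ at a maximal ideal containing $p$.
It is a discrete valuation ring with fraction field $\fie$. Let $\F$ be its
residue field and $\bar\lambda\in\F^\times$ the class of $\lambda$.

Let $L$ be the $\cO$-subalgebra of $\NA(V_\fie(\lambda))$ generated by the
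$v_i$. As an $\cO$-module it is finitely generated and torsion-free, hence
free, and $\fie\ot_\cO L=\NA(V_\fie(\lambda))$. It is graded by $\N_0$ and by
$\Gamma$, and stable under $\Gamma$. Since the $v_i$ are primitive,
$\Delta(L)\subseteq L\ot_\cO L$. Hence $R=\F\ot_\cO L$ is a finite-dimensional
connected graded Hopf algebra in $\yd{\F\Gamma}$. Its degree one part is
$V_\F(\bar\lambda)$ and consists of primitive elements, so
Lemma~\ref{lem:graded} gives (1).

For (2), let $w_i$ be the image of $v_i^2$ in $R$. It is primitive, because
$\bar\lambda=-1$ and
\[
\Delta(v_i^2)=v_i^2\ot1+(1+\lambda)\,v_i\ot v_i+1\ot v_i^2.
\]
By \eqref{eq:leibniz}, the map $(1+\lambda)^{-1}\partial_i^2$ sends $v_jv_k$ to
$\delta_{ij}\delta_{ik}$. It therefore takes the degree two part of $L$ into
$\cO$, and its reduction sends $w_j$ to $\delta_{ij}$. So the $w_i$ are linearly
independent, and they span a copy of $U_\F$. Now apply Lemma~\ref{lem:graded}
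again.
\end{proof}

\section{Nichols algebras in characteristic $p$}
\label{s:positive}

In this section $\F$ is a field of characteristic $p$ and
$\alpha\in\F_p\setminus\{0,1\}$. In particular, $p$ is odd.

\subsection{An inequality for Nichols algebras of diagonal type}

For $r\ge1$ and $\lambda\in\F^\times$, let $D_r(\alpha,\lambda)$ be the
Yetter--Drinfeld module over the infinite cyclic group $\langle g\rangle$ with
basis $x_1,\dots,x_r,y$ and
\[
\deg x_j=1,\qquad \deg y=g,\qquad gx_j=\alpha x_j,\qquad gy=\lambda y.
\]
Its braiding is of diagonal type. We write $\one=(1,\dots,1)$ and use
multi-index notation, with $|k|=k_1+\dots+k_r$.

\begin{pro}
\label{pro:key}
If $\NA(D_r(\alpha,\lambda))$ is finite-dimensional, then the functions
$f\colon\F_p^r\to\F$ satisfying
\begin{equation}
\label{eq:functional}
f(t)+\lambda f(\one-\alpha t)=0\qquad\text{for all $t\in\F_p^r$}
\end{equation}
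form a vector space of dimension at least $(p^r-1)/2$.
\end{pro}

\begin{proof}
Let $B=\NA(D_r(\alpha,\lambda))$, graded by $\Z^r\times\Z$. Let
$\partial_1,\dots,\partial_r,\partial$ be the skew derivations attached to
$x_1,\dots,x_r,y$; the first $r$ of them are ordinary derivations. Put
$\Lambda=\{0,\dots,p-1\}^r$ and $m=(p-1,\dots,p-1)$. The braiding on the span
of the $x_j$ is the flip, so they generate the subalgebra
$A=\F[x_1,\dots,x_r]/(x_1^p,\dots,x_r^p)$, with basis $(x^l)_{l\in\Lambda}$.
Write $(\ad x_j)(b)=x_jb-bx_j$, and let $K$ be the subalgebra of $B$ generated
by the elements
\[
u_k=(\ad x_1)^{k_1}\cdots(\ad x_r)^{k_r}(y),\qquad k\in\N_0^r.
\]
Induction on $|k|$, using \eqref{eq:leibniz}, gives
\begin{equation}
\label{eq:u}
\partial_j(u_k)=0,\qquad \partial(u_k)=(1-\alpha)^{|k|}x^k,\qquad
g\cdot u_k=\lambda\alpha^{|k|}u_k.
\end{equation}

\textit{Step 1. Multiplication $K\ot A\to B$ is bijective.}
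As $K$ is stable under each $\ad x_j$, the subspace $KA$ is a left ideal
containing $1$. Thus $KA=B$. Suppose that $\sum_{l\in\Lambda}a_lx^l=0$ with
$a_l\in K$ not all zero, and choose $l$ with $a_l\ne0$ and $|l|$ maximal. The
$\partial_j$ vanish on $K$, so applying
$\partial_1^{l_1}\cdots\partial_r^{l_r}$ gives $l_1!\cdots l_r!\,a_l=0$, a
contradiction.

By \eqref{eq:u}, the $u_k$ with $k\in\Lambda$ are linearly independent. It
follows that the products $u_kx^l$ with $k,l\in\Lambda$ are linearly
independent as well.

\textit{Step 2. We have $\dim K_{(m,2)}\le(p^r+1)/2$.}
Apply Theorem~\ref{thm:roots} to $B$. The product over the roots with last
coordinate $0$ is the Hilbert series of $A$. By Step~1, the product over the
remaining roots is the Hilbert series of $K$. All coordinates of $(m,2)$ are
even, so $(m,2)$ is not a root. Hence every contribution to the coefficient of
$z^{(m,2)}$ comes from an unordered pair of roots $(k,1)$ and $(m-k,1)$,
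possibly equal, and each pair contributes at most $1$. The involution
$k\mapsto m-k$ of $\Lambda$ has one fixed point, and so it has $(p^r+1)/2$
orbits.

\textit{Step 3. Relations in $K_{(m,2)}$ yield solutions of
\eqref{eq:functional}.}
Let $E$ be the space of polynomials in $\xi_1,\dots,\xi_r,\eta_1,\dots,\eta_r$
that are homogeneous of degree $p-1$ in each pair $(\xi_j,\eta_j)$. The $p^r$
monomials $\xi^k\eta^l$ with $k+l=m$ form a basis of $E$. By Step~2, the kernel
of the linear map
\[
\mu\colon E\to K_{(m,2)},\qquad \xi^k\eta^l\mapsto u_ku_l,
\]
has dimension at least $(p^r-1)/2$.

Let $\xi_j$ act on $B$ as $\ad x_j$, and $\eta_j$ as right multiplication by
$(1-\alpha)x_j$. These operators commute, and $(1-\alpha)\xi_j+\eta_j$ acts as
left multiplication by $(1-\alpha)x_j$. Since
$\xi^k\eta^l\cdot y=(1-\alpha)^{|l|}u_kx^l$, Step~1 shows that
$F\mapsto F\cdot y$ is injective on $E$. By \eqref{eq:leibniz} and \eqref{eq:u},
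\begin{align*}
\partial(u_ku_l)
&=(1-\alpha)^{|l|}u_kx^l+\lambda(1-\alpha)^{|k|}\alpha^{|l|}x^ku_l\\
&=\Bigl(\xi^k\eta^l+\lambda\bigl((1-\alpha)\xi+\eta\bigr)^k(\alpha\xi)^l\Bigr)
\cdot y,
\end{align*}
and for $k+l=m$ the polynomial in the last line lies in $E$. Therefore every
$F\in\ker\mu$ satisfies
\[
F(\xi,\eta)+\lambda F\bigl((1-\alpha)\xi+\eta,\alpha\xi\bigr)=0.
\]
Substituting $(\xi,\eta)=(t,\one-t)$, we see that $f(t)=F(t,\one-t)$ solves
\eqref{eq:functional}. By homogeneity, $F$ is determined by the polynomial $f$.
The latter has degree less than $p$ in each variable, so it is determined by
its values on $\F_p^r$. Thus $\ker\mu$ embeds in the space of solutions.
\end{proof}

\begin{cor}
\label{cor:diagonal}
If $\NA(D_r(\alpha,\lambda))$ is finite-dimensional, then $r=1$, $\lambda=-1$,
and $(p,\alpha)$ is in the list \eqref{eq:list}.
\end{cor}

\begin{proof}
Put $n=p^r$, and let $\tau$ be the permutation $t\mapsto\one-\alpha t$ of
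$\F_p^r$. On a cycle of $\tau$ of length $e$, a solution of
\eqref{eq:functional} is determined by one value, and it vanishes unless
$(-\lambda)^e=1$. By Proposition~\ref{pro:key}, at least $(n-1)/2$ cycles carry
a non-zero solution.

If $\alpha=-1$, then $\tau$ is a translation, with $n/p\le n/3$ cycles of length
$p$. From $n/3\ge(n-1)/2$ we get $n=p=3$. Moreover $(-\lambda)^3=1$, which in
characteristic $3$ means that $\lambda=-1$.

If $\alpha\ne-1$, then $\tau$ is conjugate, by a translation, to multiplication
by $-\alpha$. So it has one fixed point and $(n-1)/e$ cycles of length $e$,
where $e$ is the order of $-\alpha$ in $\F_p^\times$. As $\alpha\ne\pm1$, we
have $e\ge3$. Hence the fixed point must carry a non-zero solution, that is,
$\lambda=-1$, and
\[
(n-1)\Bigl(\frac12-\frac1e\Bigr)\le1.
\]
This gives $n\le7$, so $r=1$. Since $e$ divides $p-1$, the only possibilities
are $(p,e)=(5,4)$ and $(p,e)=(7,3)$. They correspond to $\alpha\in\{2,3\}$ and
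$\alpha\in\{3,5\}$, respectively.
\end{proof}

\subsection{Degeneration to diagonal type}

Identify $\Gamma/\langle\gamma\rangle$ with $\langle g\rangle$. If
$M\in\yd{\F\Gamma}$, then $M/(\gamma-1)M$ is a Yetter--Drinfeld module over
$\langle g\rangle$. We put
\[
D(M)=\F x\oplus M/(\gamma-1)M,\qquad\text{where $\deg x=1$ and $gx=\alpha x$.}
\]
For instance, $D(V_\F(\lambda))=D_1(\alpha,\lambda)$, with $y$ the common class
of the $v_i$.

\begin{lem}
\label{lem:degeneration}
If $\NA(M)$ is finite-dimensional, then so is $\NA(D(M))$.
\end{lem}

\begin{proof}
The bosonization $\NA(M)\#\F\Gamma$ projects onto its Hopf subalgebra
$\F\langle g\rangle$ by $M\to0$ and $\gamma\mapsto1$. By Radford's theorem
\cite{R}, the algebra of coinvariants $R=\NA(M)\#\F\langle\gamma\rangle$ is a
Hopf algebra in $\yd{\F\langle g\rangle}$. Here $g$ acts by conjugation,
$\gamma$ has trivial degree, and the degree of $M_h$ is the image of $h$ in
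$\langle g\rangle$. Note that $R$ is finite-dimensional.

Make $\F1\oplus D(M)$ an algebra by declaring $D(M)^2=0$, and write $\bar v$ for
the class of $v\in M$. Since $(1+x)^p=1$ and $\overline{\gamma v}=\bar v$, there
is a surjective algebra map
\[
R\to\F1\oplus D(M),\qquad \gamma\mapsto1+x,\quad v\mapsto\bar v.
\]
It preserves the $\langle g\rangle$-grading, and it commutes with $g$ because
$(1+x)^\alpha=1+\alpha x$. Hence $D(M)$ is a quotient of $I/I^2$, where $I$ is
the augmentation ideal of $R$. The claim follows from Lemma~\ref{lem:graded}.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}
\label{s:proof}

The modules of Example~\ref{exa:known} have finite-dimensional Nichols algebras
by Table~\ref{tab:known}. Conversely, suppose that $\dim\NA(V)<\infty$. Take
$p$, $\alpha$ and $\lambda$ from Corollary~\ref{cor:normal}. We must show that
$(p,\alpha)$ is in the list \eqref{eq:list} and that $\lambda=-1$.

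As a braided vector space $V$ is $V_\fie(\lambda)$. Let $\F$ and $\bar\lambda$
be as in Lemma~\ref{lem:reduction}. By Lemmas~\ref{lem:reduction}(1)
and~\ref{lem:degeneration}, $\NA(D_1(\alpha,\bar\lambda))$ is
finite-dimensional. By Corollary~\ref{cor:diagonal}, $(p,\alpha)$ is in the list
and $\bar\lambda=-1$.

Suppose that $\lambda\ne-1$. By Lemmas~\ref{lem:reduction}(2)
and~\ref{lem:degeneration}, $\NA(D(M))$ is then finite-dimensional for every
subquotient $M$ of $V_\F(-1)\oplus U_\F$.

If $p\in\{5,7\}$, take $M=U_\F$. The quotient $U_\F/(\gamma-1)U_\F$ is a line of
degree $g^2$ on which $g$ acts trivially. So $D(M)$ has the braiding of
$D_1(\alpha^2,1)$. Here $\alpha^2\ne1$, and $1\ne-1$ in $\F$, so this
contradicts Corollary~\ref{cor:diagonal}.

If $p=3$, then $\alpha=-1$ and all $w_i$ have the central degree $g^2$. Hence
$U_\F$ has the one-dimensional subquotient
\[
S=\Bigl\{\sum_ia_iw_i:\sum_ia_i=0\Bigr\}\Big/\F(w_0+w_1+w_2).
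\]
It is spanned by the class $s$ of $w_1-w_2$, and $\gamma s=s$, $gs=-s$. Take
$M=V_\F(-1)\oplus S$. Then $D(M)$ has a basis $x,s,y$ of degrees $1,g^2,g$, and
$g$ acts on $D(M)$ as $-1$. Since $g^2$ acts trivially, $D(M)$ has the braiding
of $D_2(-1,-1)$, with $x_1=x$ and $x_2=s$. This again contradicts
Corollary~\ref{cor:diagonal}.

Hence $\lambda=-1$, and $V$ is one of the modules of Example~\ref{exa:known}.
\qed

\section{An example}
\label{s:example}

Let $p=3$ and let $\lambda$ be a primitive sixth root of unity. This is the
smallest case in which \cite{HMV} appeals to \cite{HVb}. Here $\F=\F_3$ and
$\bar\lambda=-1$, so the degree one part of the reduction is the same as for
the $12$-dimensional Nichols algebra. It gives no contradiction: for $r=1$ one
solution of \eqref{eq:functional} is required, and the constant function
provides it.

However, the squares $v_i^2$ are now non-zero, and modulo $3$ the element
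$v_1^2-v_2^2$ supplies a second generator $x_2$. The translation by $(1,1)$ has
three cycles on $\F_3^2$. So the nine products $u_ku_l$ with $k+l=(2,2)$ span a
space of dimension at least $9-3=6$ in $\NA(D_2(-1,-1))$. If this Nichols
algebra were finite-dimensional, that dimension would be at most $(9+1)/2=5$.

\end{document}
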